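\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{A continuum of relative equilibria\\ with the same angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From dimension 4 on, the relative equilibria of the Newtonian $N$-body problem cannot be counted naively:

1) a given configuration may rotate in infinitely many ways, one for each choice of a hermitian structure;

2) the configuration may be deformed if the frequencies are allowed to change.

One disposes of the first difficulty by counting shapes and of the second by fixing the angular momentum. Smale's sixth problem then makes sense in any dimension: given positive masses and an angular momentum, do the relative equilibria have finitely many shapes? We show that the answer is no. For every large $N$, there is a continuum of relative equilibria of $N$ equal masses in $\R^{2N-2}$ which have distinct shapes but the same angular velocity, energy and angular momentum. The proof uses Chenciner's formula for the angular momentum and rests on a positivity theorem for functions on an elliptic curve. The planar problem is not affected.
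\end{abstract}

\section{A brief review of the finiteness problem}

Consider $N$ positive masses in a euclidean space $E$, with center of mass at the origin, subject to Newton's equations $\ddot x=\nabla U(x)$. By \cite{AC}, the motions which keep all mutual distances constant, or {\it relative equilibria}, have the form $e^{t\Omega}x_0$ with $\Omega$ antisymmetric and $\nabla U(x_0)=\Omega^2x_0$. Such a configuration $x_0$ is called {\it balanced}; it is {\it central} if $\Omega^2$ is scalar. We call {\it shape} a configuration up to isometry.

\smallskip\noindent{\bf Finiteness problem.} {\it The masses and the angular momentum being given, do the relative equilibria have finitely many shapes?}\smallskip

In the plane, the angular momentum only fixes the size, and this is Smale's sixth problem \cite{S}. The answer there is positive for four bodies \cite{HM} and for five bodies with generic masses \cite{AK}; recent preprints cover five bodies with all positive masses \cite{CT,LL,T}. For three bodies in $\R^4$, Albouy and Dullin \cite{AD} exclude a curve of shapes with a given angular momentum of rank 4, which they need in order to prove Lyapunov stability. The variant where $\Omega^2$ is prescribed (the $S$-balanced configurations of \cite{AP}) is studied by Wang and Zhao \cite{WZ}, who prove finiteness for four bodies in a plane when $\Omega^2$ is almost scalar.

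Continua are known when one mass is negative (Roberts \cite{R}), or when Newton's potential is replaced by an even power of the distance (Nurowski \cite{N}). We know of no earlier example in euclidean space with positive masses and Newton's law.

\begin{theorem}\label{main}
There is an integer $N_0$ such that, for every $N\ge N_0$, the Newtonian problem of $N$ equal masses in $\R^{2N-2}$ has a one-parameter family of relative equilibria $e^{t\Omega}x_\tau$ with pairwise distinct shapes, whose angular velocity $\Omega$, inertia tensor, energy and angular momentum do not depend on $\tau$.
\end{theorem}

So finiteness fails, whether one prescribes the angular momentum, $\Omega^2$, or both. The configurations $x_\tau$ are not central, and the theorem says nothing about central configurations or about dimensions 2 and 3. The proof gives no numerical value of $N_0$.

\section{Angular momentum and isospectral families}

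By a formula of \cite{C}, in order to study the angular momentum of a relative equilibrium one may forget the bodies, and keep only two commuting symmetric matrices and a hermitian structure. In \cite{C} the configuration is fixed and the hermitian structure moves. Here we fix all the spectral data and move the bodies.

From now on the masses are equal to 1. Let $s=(s_{ij})$ be the matrix of squared mutual distances, $\mathcal D\subset\R^N$ the hyperplane of functions with zero sum, and $\Pi$ the orthogonal projection on $\mathcal D$. Define two symmetric operators on $\mathcal D$, the {\it intrinsic inertia} and the {\it Wintner--Conley operator}, by
$$B=-\tfrac12\Pi s\Pi,\qquad (Lf)_i=\sum_{j\ne i}s_{ij}^{-3/2}(f_i-f_j).$$
The operator $L$ is positive definite. A symmetric matrix $s$ with zero diagonal comes from $N$ affinely independent points if and only if $B$ is positive definite, and $B$ is then their Gram matrix.

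\begin{definition}
A family of affinely independent configurations is {\it isospectral} if $B_\tau$ and $L_\tau$ commute and the pairs $(B_\tau,L_\tau)$ are all conjugate under orthogonal transformations of $\mathcal D$.
\end{definition}

\begin{lemma}\label{iso}
The members of an isospectral family have relative equilibrium motions in $\R^{2N-2}$ with the same angular velocity, inertia tensor, energy and angular momentum.
\end{lemma}

\begin{proof}
Choose a common orthonormal eigenbasis $f^1_\tau,\dots,f^{N-1}_\tau$ of $B_\tau$ and $L_\tau$, with eigenvalues $\sigma_k$ and $\omega_k^2$ independent of $\tau$. Place the $i$th body at $(\sqrt{\sigma_k}\,f^k_\tau(i))_k\in\R^{N-1}\subset\C^{N-1}$. The resulting configuration $x_\tau$ has Gram matrix $B_\tau$. Its inertia tensor $S_0$ is $\mathrm{diag}(\sigma_k)$ on $\R^{N-1}$ and zero on the orthogonal complement. Moreover $\nabla U(x_\tau)=\Sigma x_\tau$, where $\Sigma$ is multiplication by $-\omega_k^2$ on the $k$th complex line. Take any antisymmetric $\Omega$ with $\Omega^2=\Sigma$, for instance $\mathrm{diag}(\sqrt{-1}\,\omega_k)$. Then $e^{t\Omega}x_\tau$ is a solution, with energy $\frac12\mathrm{trace}(\Sigma S_0)$ and angular momentum $S_0\Omega+\Omega S_0$.
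\end{proof}

\noindent{\bf Remark.} On each eigenspace of $\Sigma$ we may take $\Omega=\omega J$ with an arbitrary hermitian structure $J$. As $J$ varies, the frequencies of the corresponding block of the angular momentum fill a Horn polytope \cite{C,CJ}. Every angular momentum obtained in this way is shared by the whole family.

\section{A reciprocity identity}

Suppose that two bodies lie at distances $\rho_b(t)$ and $\rho_b(t')$ from the same points $b$, of masses $\mu_b$. What these points contribute to the corresponding entry of the commutator of $s$ and $L$ is the difference of the two sides of the following identity.

\begin{proposition}\label{recip}
There exist positive analytic functions $\rho_1,\dots,\rho_K$ on $\R$, with $\rho_1$ non-constant, and positive numbers $\mu_1,\dots,\mu_K$, such that
\begin{equation}\label{rec}
\sum_k\mu_k\,\frac{\rho_k(t)^2}{\rho_k(t')^3}=\sum_k\mu_k\,\frac{\rho_k(t')^2}{\rho_k(t)^3}\qquad\hbox{for all }t,t'\in\R.
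\end{equation}
\end{proposition}

We postpone the proof to section \ref{proofrec} and first deduce Theorem \ref{main}.

Choose $t_0$ with $\rho_1'(t_0)\ne0$. The identity is preserved by the substitutions $(\rho_k,\mu_k)\mapsto(c_k\rho_k,c_k\mu_k)$ and by a common scaling of the $\mu_k$. So we may assume $\rho_k(t_0)=1$ and $\sum\mu_k=1/3$. We shall use two small parameters $0<\varepsilon\ll\alpha\ll1$, of which $\alpha$ is chosen first. All implied constants depend only on the normalized data just fixed. After a further substitution with $c_k=1+O(\varepsilon)$, the $\mu_k$ are rational, still with sum $1/3$, and $\rho_k(t_0)=1+O(\varepsilon)$.

\section{The sign group $\Gamma$ and a commuting pair}

We first build a weighted set whose points are of two kinds, {\it columns} and {\it rows}.

\subsection{Columns}

The ordinary columns are the pairs $b=(k,j)$, $1\le k\le K$, $1\le j\le3$, with weight $\mu_b=\mu_k$. There is one more column $*$, of weight 1. Let $W$ be the space of functions of mean zero on the columns, with the weighted scalar product. Let $e\in W$ be equal to $1$ on the ordinary columns and to $-1$ on $*$.

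For $\theta\in\R^3$ within $\varepsilon$ of $(t_0,t_0,t_0)$, put $s_b(\theta)=\rho_k(\theta_j)^2$. An analytic map from an open set of $\R^3$ to $\R^2$ has constant rank on some smaller open set. Hence there is an arc on which
$$\bar s=\sum_{b\ne*}\mu_bs_b(\theta)\quad\hbox{and}\quad\bar y=\sum_{b\ne*}\mu_bs_b(\theta)^{-3/2}$$
are constant. Both are $1+O(\varepsilon)$. For $\theta$ on this arc, let $X(\theta),H(\theta)\in W$ be the functions which vanish at $*$ and are equal to $s_b(\theta)-\bar s$ and $s_b(\theta)^{-3/2}-\bar y$ at the other columns. They are $O(\varepsilon)$ and orthogonal to $e$, and \eqref{rec} gives
$$\langle X(\theta),H(\theta')\rangle=\langle X(\theta'),H(\theta)\rangle .$$
Thus the pairs $(X(\theta),H(\theta))$ lie in a lagrangian subspace of $e^\perp\oplus e^\perp$, that is, a subspace which the standard hermitian structure sends onto its orthogonal complement. Every unitary matrix is the product of a real orthogonal, a diagonal and a real orthogonal matrix. So there are an orthonormal basis $e_1,\dots,e_{3K}$ of $W$, with $e_1$ proportional to $e$, and angles $\phi_1=\pi/2,\phi_2,\dots,\phi_{3K}$, such that the lagrangian subspace
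$$\Lambda=\mathrm{span}\{(\cos\phi_k\,e_k,\ \sin\phi_k\,e_k)\}\subset W\oplus W$$
contains all the vectors
$$v(\theta)=(X(\theta),\,H(\theta)-\alpha e).$$
Let $\Gamma$ be the group of diagonal matrices with entries $\pm1$ in the basis $(e_k)$. It acts on both factors of $W\oplus W$ and preserves $\Lambda$.

\subsection{Rows}

Fix an integer $n$, depending only on $K$, larger than the number of first and second moments of a measure on $W\oplus W$. By the constant rank theorem again, there are $n$ points $\theta_1(\tau),\dots,\theta_n(\tau)$ moving analytically on the arc, not all at rest, such that the vectors $v_i(\tau)=v(\theta_i(\tau))$ have
\begin{equation}\label{mom}
\sum_iv_i(\tau)\quad\hbox{and}\quad\sum_iv_i(\tau)\otimes v_i(\tau)\quad\hbox{independent of }\tau .
\end{equation}
Each row $a$ has a weight $\mu_a$ and carries a vector $(X_a,H_a)\in\Lambda$. For each $i$ we take
\begin{itemize}
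\item a {\it moving row} $v_i(\tau)$, of weight 1;
\item a fixed row $-\frac12v_i(0)$, of weight 2;
\item a fixed row $\frac12Dv_i(0)$, of weight 3, for each $D\in\Gamma\setminus\{\pm Id\}$.
\end{itemize}
The weighted sum of all rows is zero. Their weighted second moment is
$$\tfrac34\sum_{D\in\Gamma}\sum_iDv_i(0)\otimes Dv_i(0).$$
This average commutes with $\Gamma$, just as the matrix $S_0+J^{-1}S_0J$ of \cite{C} commutes with $J$. Hence $\sum_a\mu_aX_a\otimes H_a$ is diagonal in the basis $(e_k)$, and in particular symmetric. Finally we rescale the weights of the rows so that their sum is 2, as for the columns.

\subsection{The pair}

Define symmetric matrices $A,Y$ on the set of all rows and columns. If $a,b$ are of the same kind (possibly equal), put $A_{ab}=\bar s$ and $Y_{ab}=\bar s^{-3/2}$. For a row $a$ and a column $b$, put
$$A_{ab}=\bar s+X_a(b),\qquad Y_{ab}=\bar y+\alpha+H_a(b).$$
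We let them act by $(Af)_a=\sum_b\mu_bA_{ab}f_b$ and $(Yf)_a=\sum_b\mu_bY_{ab}f_b$.

\begin{lemma}\label{pair}
\begin{enumerate}
\item All entries are $1+O(\alpha)$. For each $a,b$, either $Y_{ab}=A_{ab}^{-3/2}$ for all $\tau$, or both entries are independent of $\tau$ and $Y_{ab}>A_{ab}^{-3/2}$.
\item The operators $A$ and $Y$ commute. The constant function is an eigenvector of both, and $A$ has norm $O(\varepsilon)$ on its orthogonal complement.
\item The pairs $(A,Y)$ for different $\tau$ are conjugate under isometries which fix the constants.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For a moving row and an ordinary column, $A_{ab}=s_b(\theta_i)$ and $Y_{ab}=s_b(\theta_i)^{-3/2}$. The other row--column entries do not depend on $\tau$. As $De=\pm e$, they satisfy $A_{ab}=1+O(\varepsilon)$ and $Y_{ab}\ge1+\alpha/2-O(\varepsilon)$.

2. The matrices $(X_a(b))$ and $(H_a(b))$ have zero weighted row and column sums. So the plane spanned by the indicator functions of the rows and of the columns is invariant. Its two lines of constant functions and of functions with mean zero are eigenspaces of both operators, and $A$ vanishes on the second. On the orthogonal complement of this plane, only $X_a(b)$ and $H_a(b)$ contribute, and the commutator has two blocks. The row--row block vanishes because $\Lambda$ is lagrangian. The column--column block vanishes because $\sum\mu_aX_a\otimes H_a$ is symmetric.

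3. Consider in $\R^n$ the vector $(1,\dots,1)$ and the vectors formed by the entries $X_a(b)$, or $H_a(b)$, of a given column along the moving rows. By \eqref{mom} their scalar products do not depend on $\tau$. Hence an element of $O(n)$ sends them at time $0$ to the corresponding vectors at time $\tau$. Extend it by the identity on the other rows and on the columns.
\end{proof}

\section{From weighted points to bodies}

We replace each weighted point by a cluster of unit masses. When $Y_{ab}>A_{ab}^{-3/2}$, we shall obtain $A_{ab}$ and $Y_{ab}$ as averages over two distances.

For a row $a$ and a column $b$, define $\beta_{ab}=\beta_{ba}\ge0$ and $\kappa_{ab}=\kappa_{ba}$ by
$$(A_{ab}\pm\beta_{ab})^{-3/2}=Y_{ab}\pm\kappa_{ab}.$$
By Lemma \ref{pair} and the strict convexity of $s^{-3/2}$, this is possible with $\beta_{ab}=O(\sqrt\alpha)$, and $\beta_{ab},\kappa_{ab}$ do not depend on $\tau$. For points of the same kind put $\beta_{ab}=\kappa_{ab}=0$.

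Let $Q$ be the set of all choices $q$ of a sign $q_{ab}=q_{ba}$ for each row--column pair. Its cardinal $h$ depends only on $K$. Choose $\nu$ such that all $M_a=\nu\mu_a$ are integers $\ge2$, and put
$$\gamma=\tfrac12\bar s\min_aM_a,\qquad\lambda_a=\frac{M_a\bar s-\gamma}{M_a-1}>0.$$
The bodies are the triples $(a,q,i)$ with $q\in Q$ and $1\le i\le M_a$; call $N_0$ their number. We prescribe that the squared distance between distinct bodies $(a,q,i)$ and $(b,q',j)$ is
$$\lambda_a\quad\hbox{if }(a,q)=(b,q'),\qquad A_{ab}+\beta_{ab}\,q_{ab}q'_{ab}\quad\hbox{otherwise},$$
the last term being absent for points of the same kind.

\begin{lemma}\label{bodies}
These numbers are the squared distances of a non-constant isospectral family.
\end{lemma}

\begin{proof}
Let $\ell=\nu h\sum_b\mu_bY_{ab}$, which depends neither on $a$ nor on $\tau$. We compute $s$ and $L$ on three orthogonal subspaces whose sum is $\R^{N_0}$, using $(M_a-1)\lambda_a=M_a\bar s-\gamma$.

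On the functions of $a$ alone,
$$-s=\gamma-\nu hA,\qquad L=\ell-\nu hY.$$

On the functions of $(a,q)$ with mean zero in $q$,
$$-s=\gamma-\nu h\sum\beta_{ab}P_{ab},\qquad L=\ell-\nu h\sum\kappa_{ab}P_{ab}.$$
The sums are over row--column pairs. Writing $1_a$ for the indicator function of the cluster $a$, the operator $P_{ab}$ sends $q_{ab}1_b$ to $\mu_bq_{ab}1_a$ and $q_{ab}1_a$ to $\mu_aq_{ab}1_b$, and it vanishes on the orthogonal complement of these two functions. The planes attached to different pairs are orthogonal, so the $P_{ab}$ commute.

On the functions supported by the bodies with given $(a,q)$ and having sum zero,
$$-s=\lambda_a,\qquad L=\ell+M_a(\lambda_a^{-3/2}-\bar s^{-3/2}).$$

By Lemma \ref{pair}, $s$ and $L$ commute and preserve the constants, and their joint conjugacy class on $\mathcal D$ is independent of $\tau$. The number $\gamma/\nu h$ is bounded below independently of $\alpha$ and $\varepsilon$, while $A$ (on functions of mean zero) and $\sum\beta_{ab}P_{ab}$ have norm $O(\sqrt\alpha)$. So $B=-s/2$ is positive definite on $\mathcal D$ when $\alpha$ is small.

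Finally, one of the $\theta_i(\tau)$ moves and $\rho_1'\ne0$ near $t_0$. Therefore some distance is a non-constant analytic function of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Restrict $\tau$ to an interval on which some distance is strictly monotone. For $N=N_0$, apply Lemmas \ref{iso} and \ref{bodies}.

Let $N>N_0$. As $s$ preserves the constants, the $N_0$ bodies lie on a sphere around their center of mass, and the radius is independent of $\tau$. In the orthogonal complement of their span, add $N-N_0$ fixed, mutually orthogonal vectors of length 1. Then $\mathcal D$ splits into the functions of sum zero on the old bodies, those of sum zero on the new bodies, and a line. On the first summand $B$ is unchanged and $L$ is shifted by a constant. On the two others both operators are constant scalars. So the enlarged family is isospectral.
\end{proof}

\section{Proof of the reciprocity identity}\label{proofrec}

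If integrals were allowed instead of finite sums, \eqref{rec} would be easy: average a periodic function over its translates and their mirror images. We shall show that on an elliptic curve such an average can be replaced by a finite sum. The use of P\'olya-type theorems and order units to find polynomials with positive coefficients comes from Handelman \cite{H} and Einsiedler--Tuncel \cite{ET}; we prove what we need.

\subsection{Kernels on an elliptic curve}

Let $\cl$ be the lemniscatic cosine, the even elliptic function of order 2 with $\cl(0)=1$ and $\cl'^2=1-\cl^4$. Let $Z$ be the quotient of $\C$ by its periods. This is a real curve whose real points form a single circle $Z_\R=\cl^{-1}[-1,1]$. The poles $\pm c_\infty$ of $\cl$ are non-real and conjugate. Put $T=Z_\R\times Z_\R$.

Unless otherwise stated, a {\it function} is a real rational function of $t\in Z$ or of $(t,t')\in Z^2$, and a {\it point} is a complex point. A function on $Z^2$ is {\it symmetric} if it is invariant under the exchange of $t$ and $t'$. Let $\Delta_c$ be the curve $t-t'=c$, and $\Delta=\Delta_0$. The function
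$$g(t,t')=1-\cl(t-t')$$
is symmetric, with divisor $2\Delta-\Delta_{c_\infty}-\Delta_{-c_\infty}$.

\begin{definition}
A function $\rho$ on $Z$ is {\it positive} if it is finite and positive on $Z_\R$. Its {\it kernel} is $[\rho]=\rho(t)^2\rho(t')^{-3}$. We denote by $\Pc$ the cone of finite combinations of kernels with non-negative coefficients, and put $\K=\Pc-\Pc$. We write $f\preceq f'$ when $f'-f\in\Pc$.
\end{definition}

Since $[\rho][\rho']=[\rho\rho']$, the cone $\Pc$ is stable under products and $\K$ is an algebra. We have to find a symmetric element of $\Pc$ in which a non-constant $\rho$ occurs.

We use the following consequence of Chevalley's extension theorem for places \cite[Ch.~VI]{ZS}. Any homomorphism $\chi$ from an $\R$-algebra of functions on $Z^2$ to $\C$ has a {\it center}: a point $\xi\in Z^2$ such that $\chi(f)=f(\xi)$ for every $f$ in the algebra which is regular at $\xi$.

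\begin{lemma}\label{values}
\begin{enumerate}
\item At finitely many non-real points, no two of them conjugate, one can prescribe finite jets of a positive function which is as close to $1$ as one wishes on $Z_\R$.
\item If $\xi\notin T$, some kernel $[\rho]$ is regular at $\xi$, with $[\rho](\xi)\notin\R$ and $|[\rho](\xi)|>\max_T[\rho]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By the Chinese remainder theorem, some function $\phi$ regular on $Z_\R$ has the given jets. A sum of squares provides $\psi$ vanishing to high order at the given points, with $0<\psi<1$ on $Z_\R$. Take $1+(\phi-1)(1-\psi)^m$ with $m$ large.

2. Let $\xi=(p,p')$ and let $\lambda\in\C$ have argument 1. If $p$ is not real, impose $\rho(p)=\lambda$, and also $\rho(p')=1$ if $p'$ is non-real and differs from $p,\bar p$. If $p$ is real, impose $\rho(p')=\lambda$. Up to a real factor close to 1, $[\rho](\xi)$ is then one of $\lambda^2$, $\lambda^{-1}$, $\lambda^2\bar\lambda^{-3}$, $\lambda^{-3}$. Take $|\lambda|$ large or small.
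\end{proof}

\subsection{Which functions are combinations of kernels?}

Put $\partial=3\partial_t+2\partial_{t'}$. For every kernel, $\partial[\rho]$ vanishes along $\Delta$. Call a function $f$ {\it admissible at} $\xi$ if it is regular at $\xi$ and if, in case $\xi\in\Delta$, $\partial f$ vanishes along $\Delta$. Let $\Rc\supset\K$ be the algebra of functions admissible at every point of $T$. Let $\K_\xi$ be the algebra of quotients $F/D$ with $F,D\in\K$ and $D$ regular and non-zero at $\xi$.

\begin{lemma}\label{local}
\begin{enumerate}
\item A function admissible at $\xi$ belongs to $\K_\xi$.
\item There is an algebra $\K_0$, generated by finitely many kernels and their inverses, such that every $f\in\Rc$ is a quotient $F/D$ with $F,D\in\K_0$ and $D>0$ on $T$.
\item A function which belongs to $\K_\xi$ for all $\xi\in Z^2$ belongs to $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=(p,p')$. Let $\mathcal A$ be the algebra of functions on $Z$ which are regular outside a pair of conjugate non-real points, chosen different from $p$ and $p'$. If $\xi\in T$ we choose the pair $\pm c_\infty$. For $\phi\in\mathcal A$ put
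$$\tilde\phi=3\phi(t')-2\phi(t),\qquad\delta\phi=\phi(t')-\phi(t).$$
Along $\Delta$ one has $\partial\tilde\phi=0$ and $\partial\delta\phi=-\phi'$.

\smallskip\noindent{\it Step 1: $\tilde\phi$, $(\delta\phi)^2$ and $(\delta\phi)^3$ belong to $\K_\xi$.} We may assume that $\phi$ is not constant. Write $x=\phi(t)$, $y=\phi(t')$, with values $x_0,y_0$ at $\xi$. Take eight large distinct real numbers $c_i$ and the kernels
$$\zeta_i=[(\phi+c_i)^{-1}]=(y+c_i)^3/(x+c_i)^2.$$
Let $O$ be the local ring of $\C[x,y]$ at $(x_0,y_0)$, and $\mathfrak o\subset O$ the local ring of $\C[\zeta_1,\dots,\zeta_8]$ at the image point.

Consider a valuation ring of $\C(x,y)$ dominating $\mathfrak o$, and let $x_1,y_1$ be the residues of $x,y$, possibly infinite. Put $P(c)=c+x_1$, or $P=1$ if $x_1=\infty$, and define $P_*$ likewise from $y_1$. Reducing the $\zeta_i$ gives
$$\lambda\,P_*(c)^3(c+x_0)^2=(c+y_0)^3P(c)^2$$
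for some $\lambda\ne0$ and at least six values $c=c_i$, hence identically in $c$. Comparing degrees shows that $x_1,y_1$ are finite. Comparing the roots of odd multiplicity gives $y_1=y_0$, and then $x_1=x_0$. It follows that $\mathfrak o[x,y]$ is finite over $\mathfrak o$ and local, so that it equals $O$.

If $x_0\ne y_0$, put $O'=O$. The forms $d\log\zeta_i=3\,dy/(y_0+c_i)-2\,dx/(x_0+c_i)$ span its cotangent space. If $x_0=y_0$, let $O'\subset O$ be the local ring of $\C[\tilde\phi,(\delta\phi)^2,(\delta\phi)^3]$. It consists of the elements of $O$ whose expansion in the coordinates $(\tilde\phi,\delta\phi)$ has no term of degree 1 in $\delta\phi$. We have
$$\zeta_i=c_i+\tilde\phi+\frac{3(\delta\phi)^2}{c_i+\tilde\phi}+\frac{10(\delta\phi)^3}{(c_i+\tilde\phi)^2}\pmod{(\delta\phi)^4O}.$$
So $\mathfrak o\subset O'$ and, by Vandermonde's determinant, the $\zeta_i$ again span the cotangent space of $O'$. In both cases $O'$ is finite over $\mathfrak o$, and Nakayama's lemma gives $O'=\mathfrak o$. Thus our three functions are quotients of complex polynomials in the $\zeta_i$, with denominators non-zero at $\xi$. Taking real or imaginary parts of the coefficients ends Step 1.

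\smallskip\noindent{\it Step 2.} Let $\phi_1,\dots,\phi_m$ generate $\mathcal A$, and let $R$ be the algebra of those $f\in\mathcal A\otimes\mathcal A$ for which $\partial f$ vanishes along $\Delta$. Since $\phi(t)=\tilde\phi-3\delta\phi$ and $\phi(t')=\tilde\phi-2\delta\phi$, any element of $\mathcal A\otimes\mathcal A$ is a polynomial in the $\tilde\phi_i$ and $\delta\phi_i$. If it lies in $R$, its part of degree 1 in the $\delta\phi_i$ vanishes to second order along $\Delta$, hence lies in the square of the ideal $(\delta\phi_1,\dots,\delta\phi_m)$ of $\Delta$. Therefore $R$ is generated by the $\tilde\phi_i$ and the products of two or three $\delta\phi_i$. By Step 1 and polarization, $R\subset\K_\xi$.

\smallskip\noindent{\it Step 3.} Choose $a_i\in\mathcal A$ with $\sum a_i\phi_i'=-1$, and put $\varsigma=\sum a_i(t)\delta\phi_i$. Then
\begin{equation}\label{vars}
\varsigma=0\quad\hbox{and}\quad\partial\varsigma=1\quad\hbox{along }\Delta.
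\end{equation}
Let $f=n/d$ be admissible at $\xi$, with $n,d\in\mathcal A\otimes\mathcal A$ and $d(\xi)\ne0$. If $\xi\notin\Delta$, multiply $n$ and $d$ by a $(\delta\phi_i)^2$ which is non-zero at $\xi$. If $\xi\in\Delta$, multiply them by $d-2\varsigma\,\partial d$. In both cases the new numerator and denominator lie in $R$, and the denominator is non-zero at $\xi$. This proves 1.

For $\xi\in T$, the finitely generated algebra $R$ does not depend on $\xi$. By compactness of $T$, finitely many kernels suffice to express its generators near all points of $T$; let them and their inverses generate $\K_0$. Any $f\in\Rc$ then has at each point of $T$ a denominator in $\K_0$ which is non-zero there. A finite sum of squares of such denominators proves 2.

For 3, the Zariski open sets on which the denominators of $f$ are regular and non-zero cover $Z^2$. Extract a finite subcover, given by $D_1,\dots,D_l\in\K$ with $D_if\in\K$. A homomorphism $\R[D_1,\dots,D_l]\to\C$ has a center, so it cannot vanish on all $D_i$. By the Nullstellensatz, $1=\sum h_iD_i$ with $h_i\in\K$, and $f=\sum h_i(D_if)\in\K$.
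\end{proof}

The next lemma is where genus one is used: the translates of the diagonal are pairwise disjoint.

\begin{lemma}\label{denom}
There is a symmetric $D\in\K$ such that $0<D<1$ on $T$ and $Dg\in\K$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and a real point $c$. Let $\Theta_1$ be the union of $\Delta,\Delta_c,\Delta_{-c}$, and $\Theta_0$ the union of $\Delta_{\pm c_\infty}$ and $\Delta_{\pm2i\eta}$. Let $S\subset Z$ consist of $m$ pairs $a_j\pm i\eta$, with distinct real points $a_j$, and let $\mathcal L$ be the line bundle of the divisor $S\times Z+Z\times S$. For $m$ large, $\mathcal L(-6\Theta_0-6\Theta_1)$ is ample, so its first cohomology group vanishes \cite[\S16]{M}. Hence $\mathcal L$ has a section $F$ which agrees with the section $1$ on $6\Theta_1$ and vanishes on $6\Theta_0$. Averaging under conjugation and under the exchange of $t,t'$, we may take $F$ real and symmetric. It is regular on $T$ and equal to 1 on $T\cap\Delta_c$.

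Let $f$ be $F$ or $Fg$. Its poles are at most simple and lie on $S\times Z$ and $Z\times S$. We check that $f\in\K_\xi$ at every point $\xi=(p,p')$, using Lemma \ref{local}.

If $p,p'\notin S$, then $f$ is admissible at $\xi$.

If $p'\notin\{p,\bar p\}$, Lemma \ref{values} gives a positive $\rho$ (a quotient of two positive functions) with a simple pole at $p$ if $p\in S$, a simple zero at $p'$ if $p'\in S$, and otherwise finite and non-zero at these points. Then $f/[\rho]$ is admissible at $\xi$.

There remains the case $p\in S$, $p'\in\{p,\bar p\}$. Take a positive $\rho$ with a simple zero at $p$, hence at $\bar p$. The functions $x=\rho(t)$ and $y=\rho(t')$ generate the maximal ideal $\mathfrak m$ at $\xi$, and $[\rho]=x^2/y^3$. Since $x^3/y=xy^2[\rho]$ and $y^3/x=x[\rho]^{-1}$, every element of $\mathfrak m^4/xy$ has the form
$$h=h_0+h_1[\rho]+h_{-1}[\rho]^{-1}$$
with $h_0,h_{\pm1}$ regular at $\xi$. If $p'=\bar p$, then $\xi\in\Theta_0$ and $f$ itself is of this form. If $p'=p$, then $f=1+gh$ or $f=g+gh$ with such an $h$, and $g$, $gh_0$, $gh_{\pm1}$ are admissible at $\xi$.

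So $F$ and $Fg$ belong to $\K$. As $c$ varies, finitely many of these functions $F$ have no common zero on $T$. Take for $D$ a small multiple of the sum of their squares.
\end{proof}

\subsection{An order unit}

Call a finite family of kernels $z_1,\dots,z_k$ {\it separating} if, at each point outside $T$, one of them is regular with a non-real value. The set where a given kernel is singular or real is a real algebraic subset of $Z^2$. By Lemma \ref{values} and noetherianity, every finite family is contained in a separating one.

\begin{lemma}\label{polya}
Let $z_1,\dots,z_k$ be separating and let $f\in\R[z_1^{\pm1},\dots,z_k^{\pm1}]$ be positive on $T$. For all large $m$, $f\prod(1+z_i)^m$ is a combination of Laurent monomials in the $z_i$ with non-negative coefficients.
\end{lemma}

\begin{proof}
Put $w_i=z_i/(1+z_i)$, and let $h_1,\dots,h_l$ generate the ideal of real polynomial relations between the $w_i$. A real zero of the $h_j$ is a homomorphism $\R[w]\to\R$. Its center lies in $T$, because the family is separating. So the real zero set is $w(T)$.

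For a suitable $m_0$, the function $f\prod(w_i(1-w_i))^{m_0}$ is a polynomial in $w$, positive on $w(T)$. Adding a large multiple of $\sum h_j^2$ does not change the function and makes the polynomial positive on $[0,1]^k$. By Bernstein's theorem, for all large $m$ it is then a positive combination of the products $\prod w_i^{n_i}(1-w_i)^{m-n_i}$, $0\le n_i\le m$. Such a product equals $\prod z_i^{n_i}(1+z_i)^{-m}$, and $w_i(1-w_i)=z_i(1+z_i)^{-2}$, whence the result.
\end{proof}

\begin{lemma}\label{unit}
There is $u\in\Pc$, constant along $\Delta$, such that each $f\in\K$ satisfies $-au\preceq f\preceq au$ for some $a>0$.
\end{lemma}

\begin{proof}
Enlarge $\K_0$ so that it is generated by a separating family $z_1,\dots,z_k$ and the inverses. Lemma \ref{polya} gives $C$ and $u=\prod(1+z_i)^m\succeq1$ with $z_i^{\pm1}u\preceq Cu$ for all $i$. By induction, every Laurent monomial $z^n$ satisfies $z^n\preceq z^nu\preceq C^{|n|}u$. So multiples of $u$ bound all elements of $\K_0$.

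Let $[\rho]$ be any kernel. By Lemma \ref{local}, $D[\rho]\in\K_0$ for some $D\in\K_0$ positive on $T$. By Lemma \ref{polya}, $u'D\succeq a\,z^n$ for some $u'\in\K_0$, some $a>0$ and some monomial $z^n$. Therefore
$$0\preceq a[\rho]\preceq z^{-n}u'D[\rho]\in\K_0,$$
and multiples of $u$ bound all elements of $\K$.

Finally, the restriction of $[\rho]$ to $\Delta$ is $1/\rho$. Add to $u$ the kernel of $(C'-u|_\Delta)^{-1}$, with $C'$ large, to make it constant along $\Delta$.
\end{proof}

Let $\|f\|$ be the infimum of the numbers $a$ in Lemma \ref{unit}. This is a norm on $\K$. If $-au\preceq f\preceq au$ and $-bu\preceq f'\preceq bu$, then
$$2(ab\,u^2\pm ff')=(au+f)(bu\pm f')+(au-f)(bu\mp f')\in\Pc,$$
so that $\|ff'\|\le\|u^2\|\,\|f\|\,\|f'\|$. Hence the completion $\mathcal B$ of $\K$ is a commutative Banach algebra.

\begin{lemma}\label{spec}
Every homomorphism $\chi:\mathcal B\to\C$ is given on $\K$ by evaluation at a point of $T$.
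\end{lemma}

\begin{proof}
Let $C>\max_T[\rho]$. Lemma \ref{polya}, for a separating family containing $[\rho]$, gives $u'\succeq1$ with $[\rho]u'\preceq Cu'$. Thus $0\preceq[\rho]^m\preceq C^mu'$ for all $m$, and $|\chi([\rho])|\le C$. By Lemma \ref{values}, the center of $\chi|_\K$ lies in $T$.
\end{proof}

By Gelfand's theory, $f^m\to0$ in $\mathcal B$ when $f\in\K$ and $|f|<1$ on $T$, and an element of $\K$ without zero on $T$ is invertible in $\mathcal B$. In view of Lemma \ref{local}, the inclusion $\K\to\mathcal B$ extends to a homomorphism $\Rc\to\mathcal B$. We use it to extend $\|\cdot\|$ to a seminorm on $\Rc$.

\begin{lemma}\label{cont}
If functions $f_n$ are regular on a fixed complex neighborhood of $T$ and tend to $0$ uniformly there, then $\|gf_n\|\to0$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the algebra of functions regular on $T$, and take $\varsigma\in\mathcal O$ satisfying \eqref{vars}. If $f\in\mathcal O$ and $\phi=\partial f|_\Delta$, then $f-\tilde\phi\,\varsigma\in\Rc$. So $\mathcal O=\Rc+\Rc\varsigma$. Put
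$$|f|=\inf\{\|a\|+\|b\|:\ f=a+b\varsigma,\ a,b\in\Rc\}.$$
Since $\varsigma^2$, $g$ and $g\varsigma$ lie in $\Rc$, this seminorm is submultiplicative up to a constant, and $\|gf\|\le C|f|$. It suffices to show that $|f_n|\to0$.

Let $x=\cl(t)$ and $y=\cl(t')$. For $\lambda\notin[-1,1]$, $x-\lambda$ and $y-\lambda$ are invertible in $\mathcal O\otimes\C$. So the spectra of $x$ and $y$ in its completion lie in $[-1,1]$. By the holomorphic functional calculus, for each small ellipse $V$ around $[-1,1]$ there is $C_V$ such that
$$|P(x,y)|\le C_V\sup_{V\times V}|P|$$
for all rational $P$ holomorphic on $V\times V$. Now write
$$f_n=P_{n,0}(x,y)+P_{n,1}(x,y)\cl'(t)+P_{n,2}(x,y)\cl'(t')+P_{n,3}(x,y)\cl'(t)\cl'(t'),$$
by separating the even and odd parts in $t$ and $t'$. As $\cl^{-1}(V)$ shrinks to $Z_\R$ with $V$, for $V$ small the $P_{n,j}$ are holomorphic on $V\times V$ and tend to 0 uniformly there.
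\end{proof}

\subsection{Averaging}

\begin{proof}[Proof of Proposition \ref{recip}]
The function $u$ is equal to a constant $c$ along $\Delta$, and $\partial u$ vanishes there. So $u=c+gf$ with $f$ regular on $T$. For real $\theta$, the functions
$$u_\theta^\pm(t,t')=u(\theta\pm t,\theta\pm t')=c+g(t,t')\,f(\theta\pm t,\theta\pm t')$$
belong to $\Pc$. Let $U_n\in\Pc$ be their mean over both signs and over $n$ equally spaced values of $\theta\in Z_\R$. By Lemma \ref{cont}, $\|u^+_\theta-u\|<1/2$ for $\theta$ near 0, and then $u_\theta^+\succeq u/2$. Hence there is $a>0$ such that
$$U_n\succeq a\,u\qquad\hbox{for all large }n.$$

The functions $(U_n-c)/g$ are Riemann sums. They converge, uniformly on a complex neighborhood of $T$, to an even periodic holomorphic function of $t-t'$. Such a function has the form $\Phi(g)$, with $\Phi$ holomorphic near $[0,2]$ and real on this segment. On a small ellipse around $[0,2]$, $\Phi$ is a uniform limit of real polynomials. By Lemma \ref{cont}, we can fix a large $n$ and a real polynomial $\Phi_0$ with
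$$\|U_n-c-g\,\Phi_0(g)\|<a/4 .$$

With $D$ as in Lemma \ref{denom}, the functions $g_m=g\,(1-(1-D)^m)$ are symmetric and belong to $\K$. Since $0<D<1$ on $T$, we have $\|g_m-g\|\to0$. So for $m$ large,
$$P=c+g_m\Phi_0(g_m)$$
is a symmetric element of $\K$ with $\|U_n-P\|<a/2$. It follows that
$$P\succeq U_n-\tfrac a2u\succeq\tfrac a2u .$$
Thus $P=\sum\mu_k[\rho_k]$ with $\mu_k>0$, and the sum includes the kernels occurring in $u$, which are not all constant. The symmetry of $P$ on $T$ is the identity \eqref{rec}.
\end{proof}

\section{Some questions}

\noindent{\bf QUESTION 1}: Is there, in some dimension, a continuum of Newtonian {\it central} configurations with positive masses? Our configurations cannot be central, because the only affinely independent central configuration is the regular simplex.
\smallskip

\noindent{\bf QUESTION 2}: What is the smallest dimension in which the finiteness problem has a negative answer? Can one find an explicit instance of \eqref{rec} with few terms?
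\smallskip

\noindent{\bf QUESTION 3}: Can the energy have a local minimum along such a continuum, the angular momentum being fixed? By \cite{AD}, this does not happen for three bodies with an angular momentum of rank 4.

\end{document}
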